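\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{url,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Mat}{\opname{Mat}}
\newcommand{\coker}{\opname{coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Kalck's singular equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalck proved that the quotient singularities $\frac12(1,1,1)$ and $\frac14(1,1)$ and the algebra $\C[z_1,z_2,z_3]/(z_1,z_2,z_3)^2$ have equivalent singularity categories. We give a short, self-contained proof. The equivalences are given by tensoring with free modules, of ranks $8$ and $4$, on which the $z_j$ act by explicit square-zero endomorphisms.
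\end{abstract}

\maketitle

\section{Introduction}
\noindent
Following Buchweitz \cite{Buchweitz}, the singularity category of a Noetherian ring $R$ is the Verdier quotient $D_{sg}(R):=D^b(\mod R)/K^b(\proj R)$. For commutative local rings, few equivalences between these categories are known. The classical ones come from Kn\"orrer periodicity \cite{Knorrer}, which changes the Krull dimension by two. The same jump occurs in a family found by Yang (see the introduction of \cite{KK}):
\begin{align}\label{E:Yang}
D_{sg}\left(\C\llbracket y_1,y_2\rrbracket^{\frac1n(1,1)}\right)\cong D_{sg}(K_n),
\quad\text{where } K_n:=\frac{\C[z_1,\ldots,z_{n-1}]}{(z_1,\ldots,z_{n-1})^2}.
\end{align}
Here $\frac1n(1,\ldots,1)$ is the group of $n$th roots of unity, acting on the variables by scalars. Yang's argument uses dg algebras. Other proofs of \eqref{E:Yang} use noncommutative resolutions \cite{KK}, or derived categories of weighted projective planes \cite{Kawamata} together with Orlov's theorem on formal completions \cite{Orlov}. Tilting objects on $\mathbb{P}(1^d,m)$, and further singular equivalences, appear in recent work of Kalck, Kawamata \& Pavic \cite[Appendix]{KP}.

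Kalck discovered that a singular equivalence can also change the parity of the dimension.

\begin{thm}[{\cite[Theorem 1.1]{Kalck}}]\label{T:Main}
There are $\C$-linear triangle equivalences
\begin{align*}
D_{sg}\left(\C\llbracket x_1,x_2,x_3\rrbracket^{\frac12(1,1,1)}\right)
\cong D_{sg}\left(\frac{\C[z_1,z_2,z_3]}{(z_1,z_2,z_3)^2}\right)
\cong D_{sg}\left(\C\llbracket y_1,y_2\rrbracket^{\frac14(1,1)}\right).
\end{align*}
\end{thm}

The proof in \cite{Kalck} has four ingredients: stabilization of left triangulated categories \cite{Heller,KV,Chen}, the classification of maximal Cohen--Macaulay modules on the threefold together with their Auslander--Reiten quiver \cite{AR,Yoshino}, a computation of a Grothendieck group \cite{PS}, and the equivalence \eqref{E:Yang}. The proof given here needs none of them. Beyond the basic formalism of derived categories and Verdier quotients, it uses only the exactness of the Koszul complex and the finiteness of minimal free resolutions over a power series ring.

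\begin{rem}
(1) We obtain \eqref{E:Yang} for all $n\geq2$ along the way.

\noindent
(2) The argument works over any field, if the invariant rings are read as Veronese subrings.
\end{rem}

\subsection{Strategy of proof}
Over each of the two invariant rings $R$, we write down an exact sequence
\[
0\to M^3\to P\to M\to0
\]
with $P$ free. The three compositions $P\twoheadrightarrow M\hookrightarrow P$ define an action of $K_4$ on $P$, and $P$ is free over $K_4$ as well. So $-\otimes_{K_4}P$ is an exact functor between module categories which preserves projectives. The induced functor $D_{sg}(K_4)\to D_{sg}(R)$ is then automatically triangulated, and we check directly that it is an equivalence.

Several ideas come from earlier work. The hypotheses of Proposition \ref{P:Key} are a variant of conditions (s1)--(s3) in \cite[Corollary 2.9]{Kalck}, a result inspired by Chen \cite{Chen}. On the threefold we use the same module $M$ as Kalck, and its description by the Koszul complex is classical, cf.~\cite{AR} and \cite[Chapter 16]{Yoshino}. Lemma \ref{L:Fractions} is a standard part of the Keller--Vossieck description of $D_{sg}$ \cite{KV}, and we include its proof. The bimodule $P$ is a local counterpart of Kawamata's noncommutative deformations by universal extensions \cite{Kawamata}. For finite dimensional quadratic monomial algebras, Chen, Liu \& Wang \cite{CLW} realized the equivalence of \cite{Chen} by a bimodule.

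Section \ref{S:Prep} treats the functor, and Section \ref{S:Proof} the two rings.

\section{Preparation: a bimodule from a short exact sequence}\label{S:Prep}
\noindent
Let $k$ be a field, and from now on let $K_n=k[z_1,\ldots,z_{n-1}]/(z_1,\ldots,z_{n-1})^2$ with $n\geq2$. In this section $R$ is any commutative Noetherian $k$-algebra, and $\mod R$ is its category of finitely generated modules.

Given $X\in D^b(\mod R)$ and a resolution $P_\bullet\to X$ by finitely generated projectives, put $\Omega^iX:=\coker(P_{i+1}\to P_i)$. The projection $P_i\to\Omega^iX$ defines a morphism
\[
\delta^i_X\colon X\cong P_\bullet\longrightarrow(\Omega^iX)[i]
\]
in $D^b(\mod R)$. If $H_j(X)=0$ for all $j>i$, then $\delta_X^i$ is invertible in $D_{sg}(R)$, because $(\Omega^iX)[i]$ is quasi-isomorphic to the quotient of $P_\bullet$ by the perfect subcomplex $P_{<i}$.

\begin{lem}\label{L:Fractions}
Fix such resolutions of two modules $X,Y\in\mod R$. Then every morphism $f\colon X\to Y$ in $D_{sg}(R)$ has the form
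\[
f=(\delta^i_Y)^{-1}\circ g[i]\circ\delta^i_X
\]
for some $i\geq0$ and some $R$-linear map $g\colon\Omega^iX\to\Omega^iY$.
\end{lem}
\begin{proof}
Write $f=s^{-1}t$, where $t\colon X\to Z$ is a morphism and $Q\to Y\xrightarrow{s}Z\to Q[1]$ is a triangle in $D^b(\mod R)$, with $Q$ a bounded complex of projectives. Choose $i\geq0$ with $Q_i=0$. Every morphism $Q\to(\Omega^iY)[i]$ vanishes, so $\delta^i_Y=us$ for some $u$, and $f=(\delta^i_Y)^{-1}ut$. The morphism $ut\colon X\to(\Omega^iY)[i]$ of $D^b(\mod R)$ is represented by a chain map on the resolution $P_\bullet$ of $X$, that is, by a map $P_i\to\Omega^iY$ vanishing on the image of $P_{i+1}$. This gives $g$.
\end{proof}

We say that an object \emph{generates} $D_{sg}(R)$ if it lies in no proper strictly full triangulated subcategory.

\begin{prop}\label{P:Key}
Suppose that $M\in\mod R$ has the following properties.
\begin{itemize}
\item[(a)] There is a non-split exact sequence with $P$ projective
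\[
0\to M^{n-1}\xrightarrow{(\iota_1,\ldots,\iota_{n-1})}P\xrightarrow{\ \pi\ }M\to0.
\]
\item[(b)] For every endomorphism $f$ of $M$, there is $\lambda\in k$ such that $f-\lambda\,\id_M$ factors through a projective module in $\mod R$.
\item[(c)] $M$ generates $D_{sg}(R)$.
\end{itemize}
Let $z_j$ act on $P$ by $\iota_j\pi$. Then $-\otimes_{K_n}P$ induces a $k$-linear triangle equivalence $D_{sg}(K_n)\cong D_{sg}(R)$.
\end{prop}
\begin{proof}
\emph{The functor.} Write $K=K_n$. Since $\pi\iota_j=0$ for all $j$, the product of any two of the endomorphisms $\iota_j\pi$ is zero. So $P$ is a $K$-$R$-bimodule. Let $N\subseteq P$ be a $k$-linear complement of $\ker\pi$. Then $z_j$ maps $N$ bijectively onto $\iota_j(M)$, and therefore
\[
P=N\oplus z_1N\oplus\cdots\oplus z_{n-1}N\cong K\otimes_kN
\]
is free over $K$. Thus $F:=-\otimes_KP\colon\mod K\to\mod R$ is exact, with $F(K)=P$ and $F(k)=P/\ker\pi\cong M$. It induces a triangle functor $F\colon D_{sg}(K)\to D_{sg}(R)$. Note that $F$ sends a matrix $g\colon k^a\to k^b$ to the map $M^a\to M^b$ given by the same matrix.

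\smallskip
\emph{$F$ is full.} Over $K$ we use minimal free resolutions. As the radical of $K$ squares to zero, all syzygies are semisimple. So for $X\in D^b(\mod K)$ and all $i\gg0$, the object $X[-i]$ is isomorphic in $D_{sg}(K)$ to the semisimple module $\Omega^iX$. It is therefore enough to test fullness and faithfulness on semisimple modules $X$ and $Y$.

Applying $F$ to the resolution of $X$ gives a projective resolution of $FX$, for which $\Omega^iFX=F\Omega^iX$ and $\delta^i_{FX}=F(\delta^i_X)$. The same holds for $Y$. By Lemma \ref{L:Fractions}, any morphism $FX\to FY$ in $D_{sg}(R)$ can be written as
\[
F(\delta^i_Y)^{-1}\circ h[i]\circ F(\delta^i_X),
\]
where $\Omega^iX\cong k^a$, $\Omega^iY\cong k^b$, and $h\colon M^a\to M^b$ is $R$-linear. By (b), each entry of $h$ equals a scalar in $D_{sg}(R)$. So $h=F(g)$ in $D_{sg}(R)$ for a matrix $g$ over $k$, and our morphism is the image of $(\delta^i_Y)^{-1}\circ g[i]\circ\delta^i_X$.

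\smallskip
\emph{$F$ is faithful.} By (a), we have $\Ext^1_R(M,M)\neq0$ and $\Ext_R^{i+1}(M,M)\cong\Ext^i_R(M,M)^{n-1}$ for $i\geq1$. So $M$ has infinite projective dimension, that is, $\id_M\neq0$ in $D_{sg}(R)$. Hence $F(g)\neq0$ in $D_{sg}(R)$ for every non-zero matrix $g$ over $k$. By Lemma \ref{L:Fractions}, a non-zero morphism $f\colon X\to Y$ in $D_{sg}(K)$ equals $(\delta^i_Y)^{-1}\circ g[i]\circ\delta^i_X$ for such a matrix $g$. Thus $F(f)\neq0$.

\smallskip
\emph{$F$ is dense.} The essential image of a full triangle functor is a triangulated subcategory. It contains $M\cong F(k)$, so it is all of $D_{sg}(R)$ by (c).
\end{proof}

\section{Proof of the Theorem}\label{S:Proof}
\noindent
Let $d,n\geq2$, and let $S=k\llbracket x_1,\ldots,x_d\rrbracket$, with maximal ideal $\fn$. We have a grading $S=\bigoplus_{i\in\Z/n\Z}S_i$, where $S_i$ consists of the series all of whose monomials have degree congruent to $i$ modulo $n$. Put $R:=S_0$. This is a Noetherian local ring, over which $S$ is finite, and its maximal ideal $\fm$ satisfies
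\begin{align}\label{E:max}
R=k\oplus\fm,\qquad \fm=x_1S_{-1}+\cdots+x_dS_{-1}.
\end{align}
For $k=\C$, we have $R=S^{\frac1n(1,\ldots,1)}$. We need two standard observations.

\begin{lem}\label{L:Veronese}
\begin{enumerate}
\item Every $X\in\mod R$ has a finite resolution by finite direct sums of the modules $S_i$.
\item Every $R$-linear map $f\colon S_{-1}\to S_j$ is multiplication by an element of $S_{j+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The $S$-module $X\otimes_RS$ is $\Z/n\Z$-graded, with degree zero part $X$. As $\fn$ is a graded ideal, we can choose homogeneous minimal generators at each step of its minimal free resolution. This resolution is finite because $S$ is regular. Take its degree zero part.

(2) For $a,b\in S_{-1}$, we have $x_1a,x_1b\in R$, so $x_1af(b)=f(x_1ab)=x_1bf(a)$. Thus $af(b)=bf(a)$. Fix $a=x_1^{n-1}$. Taking $b=x_2^{n-1}$ shows that $a$ divides $f(a)$ in $S$. So $f$ is multiplication by $f(a)/a\in S_{j+1}$.
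\end{proof}

Theorem \ref{T:Main} follows by combining Proposition \ref{P:Key} with the next two propositions, taking $k=\C$, and $n=4$ in the first. For arbitrary $n$, the first one gives \eqref{E:Yang}.

\begin{prop}\label{P:Surface}
Let $d=2$. Then $M:=S_{-1}$ satisfies {\rm(a)--(c)}, with a sequence $0\to M^{n-1}\to R^n\to M\to0$.
\end{prop}
\begin{proof}
For $0\leq i<n$, consider the usual resolution
\[
0\to S^i\xrightarrow{\ \alpha\ }S^{i+1}\xrightarrow{\ \beta\ }\fn^i\to0.
\]
Here $\beta(e_j)=x_1^{i-j}x_2^j$ for $0\leq j\leq i$, and $\alpha$ has the linearly independent columns $x_2e_{j-1}-x_1e_j$ for $1\leq j\leq i$. (For exactness in the middle, note that the $e_0$-coefficient of a relation is divisible by $x_2$. Remove it using the first column of $\alpha$ and induct on $i$.) Since $S_i\subseteq\fn^i$, one of the graded pieces of this resolution is
\begin{align}\label{E:Surface}
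0\to M^i\to R^{i+1}\to S_i\to0.
\end{align}

(a) Take $i=n-1$. The image of $M^{n-1}$ is non-zero and lies in $\fm R^n$. By Nakayama's lemma, it is not a direct summand.

(b) By Lemma \ref{L:Veronese}(2) and \eqref{E:max}, an endomorphism of $M$ is multiplication by $\lambda+a_1x_1+a_2x_2$, with $\lambda\in k$ and $a_j\in M$. Multiplication by $a_jx_j$ factors as $M\xrightarrow{x_j}R\xrightarrow{a_j}M$.

(c) By \eqref{E:Surface}, we have $S_i\cong M^i[1]$ in $D_{sg}(R)$. Now apply Lemma \ref{L:Veronese}(1).
\end{proof}

For the threefold, let $d=3$ and $n=2$. Then $S=R\oplus S_1$ and $S_{-1}=S_1$. We write the Koszul resolution of $\fn$ as
\begin{align}\label{E:Koszul}
0\to S\xrightarrow{\ x\ }S^3\xrightarrow{\ J\ }S^3\xrightarrow{\ x^T}\fn\to0,
\end{align}
where
\[
x=\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix}
\qquad\text{and}\qquad
J=\begin{pmatrix}0&-x_3&x_2\\x_3&0&-x_1\\-x_2&x_1&0\end{pmatrix}=-J^T.
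\]
One of its two graded pieces is the exact sequence
\begin{align}\label{E:Odd}
0\to R\xrightarrow{\ x\ }S_1^3\xrightarrow{\ J\ }R^3\xrightarrow{\ x^T}S_1\to0.
\end{align}
Let $M$ be the image of the middle map, so that
\[
M=J(S_1^3)=\{w\in R^3\mid x^Tw=0\}\cong S_1^3/Rx.
\]

\begin{prop}\label{P:Threefold}
This module $M$ satisfies {\rm(a)--(c)}, with a sequence $0\to M^3\to R^8\to M\to0$.
\end{prop}
\begin{proof}
(a) The map $\Mat_3(R)\to S_1^3$, $C\mapsto Cx$, is surjective. Its kernel consists of the matrices whose rows lie in $M$, so it is isomorphic to $M^3$. Writing $I$ for the identity matrix, the map sends $RI$ isomorphically onto $Rx$. We obtain an exact sequence
\[
0\to M^3\to\Mat_3(R)/RI\to S_1^3/Rx\to0.
\]
Its middle term $P$ is free of rank $8$, and its last term is isomorphic to $M$. Since $M\subseteq\fm R^3$, the image of $M^3$ lies in $\fm P$, so the sequence does not split.

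(b) Let $f$ be an endomorphism of $M$. Apply Lemma \ref{L:Veronese}(2) to $f\circ J\colon S_1^3\to R^3$. This gives a matrix $A$ with entries in $S_1$ such that
\[
f(Jv)=Av\qquad\text{for all }v\in S_1^3.
\]
Since $f$ takes values in $M$, we have $x^TA=0$. By \eqref{E:Koszul} and parity, $A=JC$ for some $C\in\Mat_3(R)$. Next, $JCx=f(Jx)=0$, so $Cx=cx$ for some $c\in R$ by \eqref{E:Odd}. Using \eqref{E:max}, write $c=\lambda+a^Tx$ with $\lambda\in k$ and $a\in S_1^3$. Then
\[
(C-\lambda I-xa^T)\,x=0.
\]
So the rows of $C-\lambda I-xa^T$ lie in $M=J(S_1^3)$. As $J^T=-J$, this matrix equals $BJ$ for some matrix $B$ with entries in $S_1$. Multiplying by $J$ on the left and using $Jx=0$ gives
\[
A=\lambda J+JBJ.
\]
Hence $f-\lambda\,\id_M$ is the composition $M\hookrightarrow R^3\xrightarrow{JB}M$.

(c) By \eqref{E:Odd}, we have $S_1\cong M[1]$ in $D_{sg}(R)$. Now apply Lemma \ref{L:Veronese}(1).
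\end{proof}

This completes the proof of Theorem \ref{T:Main}.

\end{document}
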